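\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The unconditional subsequence property]{The unconditional subsequence property is not uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has property (WU) if each of its normalized weakly null
sequences has an unconditional subsequence. It has uniform-(WU) if one
unconditional constant serves for all such sequences. In 1992, Odell asked
whether the two properties coincide. We show that they do not: there is a
uniformly convex space without uniform-(WU) in which every normalized weakly
null sequence has a subsequence equivalent to the unit vector basis of
$\ell^{2}$. The answer remains negative for uniformly convex spaces whose duals
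also have (WU). The construction shows in addition that (WU) does not pass to
duals of uniformly convex spaces, and that it fails in some twisted Hilbert space.
\end{abstract}
\maketitle

\section{Preliminaries}

Maurey and Rosenthal \cite{MR} gave the first example of a normalized weakly
null sequence with no unconditional subsequence. Johnson, Maurey and Schechtman
\cite{JMS} later found one in $L^{1}$. A Banach space containing no such
sequence is said to have \emph{property (WU)}. It has \emph{uniform-(WU)} if
there is $K<\infty$ such that every normalized weakly null sequence in it has a
$K$-unconditional subsequence. Odell \cite{O} proved that every quotient of a
space with a shrinking unconditional basis has uniform-(WU), and asked whether
(WU) always implies uniform-(WU) \cite[Problem 3]{O}. Several related
properties are automatically uniform. Knaust and Odell proved this for upper
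$c_{0}$- and $\ell^{p}$-estimates on subsequences \cite{KO1,KO2}, and Freeman
\cite{F} extended their results to upper estimates by an arbitrary
seminormalized basic sequence. It follows from \cite{KO1} that Odell's question
has a positive answer for spaces in which every normalized weakly null sequence
has a $c_{0}$-subsequence. Johnson and Zheng \cite{JZ} separated uniform-(WU)
from the corresponding property of weakly null trees, but we know of no earlier
answer to the question itself. Here we answer it negatively (Theorems \ref{main}
and \ref{both}), and use the same construction to examine (WU) under duality
and extensions.

We now fix our terminology. A sequence $(x_{k})$ is $K$\emph{-unconditional} if
$\|\sum\varepsilon_{k}a_{k}x_{k}\|\leq K\|\sum a_{k}x_{k}\|$ for all finitely
supported scalar sequences $(a_{k})$ and all signs $\varepsilon_{k}=\pm1$.
Scalars are complex. Every failure of unconditionality below is witnessed by
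real coefficients, so the underlying real spaces give the same results over
$\mathbb{R}$. The unit vectors are denoted by $e_{k}$ and the norm of
$\ell^{p}$ by $\|\cdot\|_{p}$. Duals of sequence spaces are taken with respect
to $\langle f,x\rangle=\sum f(k)x(k)$. For nonempty finite subsets of
$\mathbb{N}$, $E<F$ means $\max E<\min F$. We write $1_{E}$ for the indicator
of $E$ and $Ex$ for the restriction of $x$ to $E$. When $E$ is an interval,
$x\mapsto Ex$ is an \emph{interval projection}. Finitely supported vectors are
\emph{successive} if the supports of the nonzero ones among them are increasing.

A spreading model generated by a seminormalized weakly null sequence is
$1$-suppression unconditional. We use this fact in the following form.

\begin{theorem}
\label{BS}\emph{\cite{BS,BL}} Let $N\in\mathbb{N}$. Every seminormalized weakly
null sequence has a subsequence any $N$ terms of which are $3$-unconditional.
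\end{theorem}

Complex interpolation \cite{C,BeL} is needed only for couples $X_{0},X_{1}$
consisting of one reflexive space with two equivalent norms. Let
$\mathcal{F}(X_{0},X_{1})$ be the space of bounded continuous functions $F$
from the strip $0\leq\operatorname{Re}z\leq1$ into this space that are analytic
in the interior, normed by
\[
\|F\|=\max_{j=0,1}\,\sup_{t\in\mathbb{R}}\|F(j+it)\|_{X_{j}}.
\]
The norm of $x$ in $X_{\tau}=[X_{0},X_{1}]_{\tau}$ is $\inf\{\|F\|:F(\tau)=x\}$.
It is at most $\|x\|_{X_{0}}^{1-\tau}\|x\|_{X_{1}}^{\tau}$. An operator with
norms $C_{0}$ and $C_{1}$ at the endpoints has norm at most
$C_{0}^{1-\tau}C_{1}^{\tau}$ between the interpolation spaces. Moreover,
isometrically,
\[
X_{\tau}^{\ast}=[X_{0}^{\ast},X_{1}^{\ast}]_{\tau}\quad\text{and}\quad
[\ell_{N}^{r_{0}}(X_{0}),\ell_{N}^{r_{1}}(X_{1})]_{\tau}=\ell_{N}^{r}(X_{\tau}),
\]
where $N$ is finite and $1/r=(1-\tau)/r_{0}+\tau/r_{1}$.

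Uniform convexity will come from a standard interpolation argument (compare
\cite{CR}). For $2\leq s\leq\infty$ with conjugate exponent $s'$, say that a
space satisfies $(C_{s})$ if, for all vectors $x$ and $y$,
\[
(\|x+y\|^{s}+\|x-y\|^{s})^{1/s}\leq2^{1/s}(\|x\|^{s'}+\|y\|^{s'})^{1/s'}.
\]

\begin{proposition}
\label{clarkson}Let $1<p\leq2$ and $1/p+1/q=1$. If $Z$ is $\ell^{p}$ with an
equivalent norm, then $[\ell^{p},Z]_{\tau}$ satisfies $(C_{s})$ for all
$s\geq q/(1-\tau)$. For $s<\infty$, an $\ell^{2}$-sum of spaces satisfying
$(C_{s})$ is uniformly convex and has type $s'$ and cotype $s$.
\end{proposition}

\begin{proof}
Condition $(C_{s})$ is a bound on the norm of $(x,y)\mapsto(x+y,x-y)$. Every
space satisfies $(C_{\infty})$, and $\ell^{p}$ satisfies $(C_{q})$ by
Clarkson's inequality. Interpolation gives the first assertion for
$s=q/(1-\tau)$. Interpolating again with $(C_{\infty})$ gives it for larger $s$.

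Since $s'\leq2\leq s$, Minkowski's inequality shows that $(C_{s})$ passes to
$\ell^{2}$-sums. For unit vectors it reads $\|x+y\|^{s}+\|x-y\|^{s}\leq2^{s}$,
which implies uniform convexity. Applying it to $(x,y)$ and to $(x+y,x-y)$, and
comparing power means, we get
\begin{align*}
\tfrac{1}{2}(\|x+y\|^{s'}+\|x-y\|^{s'})&\leq\|x\|^{s'}+\|y\|^{s'},\\
\tfrac{1}{2}(\|x+y\|^{s}+\|x-y\|^{s})&\geq\|x\|^{s}+\|y\|^{s}.
\end{align*}
Type and cotype follow by induction on the number of vectors.
\end{proof}

\section{Unconditional subsequences with no uniform constant}

Any example in which all weakly null sequences have Hilbertian subsequences is
constrained by the following result.

\begin{theorem}
\label{KO}\emph{\cite{KO2}} Let $1<p<\infty$. If every normalized weakly null
sequence in a Banach space has a subsequence dominated by the unit vector basis
of $\ell^{p}$, then the subsequences can be chosen with a common constant of
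domination.
\end{theorem}

Thus only the lower estimates may deteriorate. We show that this leaves enough
room.

\begin{theorem}
\label{main}There is a uniformly convex Banach space $X$ with a basis such that

(1) every normalized weakly null sequence in $X$ has a subsequence equivalent
to the unit vector basis of $\ell^{2}$,

(2) for every $K<\infty$, some normalized weakly null sequence in $X$ has no
$K$-unconditional subsequence,

(3) $X$ has type $r$ for all $r<2$ and cotype $s$ for all $s>2$.

\noindent In particular, $X$ has (WU) and fails uniform-(WU).
\end{theorem}

One cannot have both type $2$ and cotype $2$ here, since $X$ would then be
isomorphic to a Hilbert space \cite{K}.

The lacunary indicator functions and the coding used below are due to Maurey
and Rosenthal \cite{MR}. They already found, for each $K$, an equivalent norm on
$\ell^{2}$ in which the unit vector basis has no $K$-unconditional subsequence,
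and they used interpolation to obtain uniformly convex examples. We need such
norms to satisfy an upper estimate with a constant independent of $K$. For this
purpose we put a weight in front of each special functional, a device familiar
from \cite{GM}, and choose it to normalize the functional in $\ell^{q}$. The
exponent is allowed to vary because this is needed for Theorem \ref{both}.

Let $M=\{1\}\cup\{8^{4^{j}}:j\in\mathbb{N}\}$. For $a,b\in\mathbb{N}$, put
$\rho(a,b)=\min\{a/b,b/a\}^{1/3}$. Then
\begin{equation}
\sum_{\substack{a,b\in M\\ a\neq b}}\rho(a,b)\leq2\sum_{j=1}^{\infty
}j\,2^{-3\cdot4^{j-1}}<1\quad\text{and}\quad\sup_{b\in\mathbb{N}}\sum_{a\in
M}\rho(a,b)\leq4.\label{lac}
\end{equation}
The second inequality holds because consecutive elements of $M$ have ratio at
least $8$. Fix an injection $\sigma$ from the nonempty finite sequences of
nonempty finite subsets of $\mathbb{N}$ into $M$ such that
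$\sigma(E_{1},\dots,E_{i})>|E_{i}|$. Call $E_{1}<\dots<E_{l}$ a \emph{special
sequence} if $|E_{1}|=1$ and $|E_{i+1}|=\sigma(E_{1},\dots,E_{i})$ for $i<l$.
Every infinite subset of $\mathbb{N}$ contains special sequences of all
lengths. The cardinalities in a special sequence are strictly increasing
elements of $M$. If $(E_{i})$ and $(F_{j})$ are special, then
\begin{equation}
|E_{i}|=|F_{j}|\quad\text{implies}\quad i=j\text{ and }E_{k}=F_{k}\text{ for
all }k<i.\label{tree}
\end{equation}

Let $3/2\leq p\leq2$ and $1/p+1/q=1$. For a nonempty finite set $E$, put
$x_{E}=|E|^{-1/p}1_{E}$ and $f_{E}=|E|^{-1/q}1_{E}$. As $p,q\leq3$,
\begin{equation}
\langle f_{E},x_{E}\rangle=1\quad\text{and}\quad0\leq\langle f_{F},x_{E}
\rangle\leq\rho(|E|,|F|).\label{pair}
\end{equation}
Let $W_{p}$ consist of all the functionals $f_{E}$, together with all
\begin{equation}
|I|^{-1/q}\sum_{i\in I}f_{E_{i}},\label{special}
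\end{equation}
where $(E_{i})_{i=1}^{l}$ is special and $I$ is a nonempty subinterval of
$\{1,\dots,l\}$. Every element of $W_{p}$ has norm one in $\ell^{q}$. For
$n\in\mathbb{N}$, let $Z_{p,n}$ be $\ell^{p}$ with the norm
\[
\|x\|_{Z}=\max\Bigl\{n^{-1/p}\|x\|_{p},\ \sup_{f\in W_{p}}|\langle
f,x\rangle|\Bigr\}.
\]
Thus $n^{-1/p}\|x\|_{p}\leq\|x\|_{Z}\leq\|x\|_{p}$.

\begin{lemma}
\label{upper}Interval projections on $Z_{p,n}$ have norm at most $3$. If
$x_{1},\dots,x_{N}$ are successive, then
\[
\Bigl\|\sum_{k}x_{k}\Bigr\|_{Z}\leq3\Bigl(\sum_{k}\|x_{k}\|_{Z}^{p}
\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Both assertions hold with constant $1$ for the first term in the definition of
the norm, so we only consider functionals in $W_{p}$. If $J$ is an interval
meeting $E$, then
\begin{equation}
Jf_{E}=(|E\cap J|/|E|)^{1/q}f_{E\cap J}.\label{restrict}
\end{equation}
Let $f$ have the form (\ref{special}). The indices $i\in I$ with
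$E_{i}\subseteq J$ form an interval, and at most two other sets $E_{i}$ meet
$J$. Hence $Jf$ is a sum of at most three elements of $W_{p}$, with
coefficients in $[0,1]$. This proves the first assertion.

For the second, discard the zero vectors and let $J_{k}$ be the smallest
interval containing the support of $x_{k}$. Put $x=\sum x_{k}$ and
$A=(\sum\|x_{k}\|_{Z}^{p})^{1/p}$. By (\ref{restrict}) and H\"{o}lder's
inequality,
\begin{equation}
|\langle f_{E},x\rangle|\leq\sum_{k}\Bigl(\frac{|E\cap J_{k}|}{|E|}
\Bigr)^{1/q}\|x_{k}\|_{Z}\leq\Bigl(\sum_{k:\,J_{k}\cap E\neq\emptyset}
\|x_{k}\|_{Z}^{p}\Bigr)^{1/p}\leq A.\label{flat}
\end{equation}
Now let $f$ have the form (\ref{special}). Put $I_{k}=\{i\in I:E_{i}\subseteq
J_{k}\}$ and $I'=I\setminus\bigcup_{k}I_{k}$. The sets $I_{k}$ are disjoint
intervals, so
\[
\Bigl|\sum_{k}\sum_{i\in I_{k}}\langle f_{E_{i}},x\rangle\Bigr|\leq\sum
_{k}|I_{k}|^{1/q}\|x_{k}\|_{Z}\leq|I|^{1/q}A.
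\]
Each $J_{k}$ meets $E_{i}$ for at most two $i\in I'$. Therefore (\ref{flat})
gives
\[
\sum_{i\in I'}|\langle f_{E_{i}},x\rangle|\leq|I|^{1/q}\Bigl(\sum_{i\in I'}
|\langle f_{E_{i}},x\rangle|^{p}\Bigr)^{1/p}\leq2^{1/p}|I|^{1/q}A.
\]
It follows that $|\langle f,x\rangle|\leq(1+2^{1/p})A\leq3A$.
\end{proof}

With a special sequence $(E_{i})_{i=1}^{n}$ of length $n$ we associate
\begin{equation}
\begin{aligned}
u&=\sum_{i=1}^{n}x_{E_{i}}, & v&=\sum_{i=1}^{n}(-1)^{i}x_{E_{i}},\\
g&=n^{-1/q}\sum_{i=1}^{n}f_{E_{i}},\qquad & h&=n^{-1/q}\sum_{i=1}^{n}(-1)^{i}f_{E_{i}}.
\end{aligned}
\label{witness}
\end{equation}
Note that $g\in W_{p}$ and $\|u\|_{p}=\|v\|_{p}=\langle g,u\rangle=\langle
h,v\rangle=n^{1/p}$.

\begin{lemma}
\label{alternating}The vector $v$ has norm at most $4$ in $Z_{p,n}$.
\end{lemma}

\begin{proof}
We have $n^{-1/p}\|v\|_{p}=1$. By (\ref{lac}) and (\ref{pair}), $|\langle
f_{F},v\rangle|\leq4$ for every nonempty finite $F$. Let $(F_{j})$ be special
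and let $I$ be an interval of its indices. Consider
\[
\sum_{j\in I}\langle f_{F_{j}},v\rangle=\sum_{j\in I}\sum_{i=1}^{n}
(-1)^{i}\langle f_{F_{j}},x_{E_{i}}\rangle.
\]
Each ordered pair of cardinalities occurs here at most once. By (\ref{lac}),
the terms with $|E_{i}|\neq|F_{j}|$ contribute at most $1$ in absolute value.
Let $r$ be the largest index with $|E_{r}|=|F_{r}|$. By (\ref{tree}), the
remaining terms are those with $i=j\in I$ and $i\leq r$, and $E_{i}=F_{i}$ for
$i<r$. The terms with $i<r$ thus form a sum of $(-1)^{i}$ over an interval,
which has absolute value at most $1$. The term with $i=r$ contributes at most
$1$. Hence the whole sum has absolute value at most $3$.
\end{proof}

Fix a nondecreasing sequence $(p_{n})$ in $[3/2,2]$, with conjugate exponents
$(q_{n})$. Define
\[
\tau_{n}=(4+\log n)^{-1/2},\qquad D_{n}=n^{\tau_{n}/p_{n}},\qquad
Y_{n}=[\ell^{p_{n}},Z_{p_{n},n}]_{\tau_{n}}.
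\]
Then $\tau_{n}\leq1/2$, $\tau_{n}\rightarrow0$ and $D_{n}\rightarrow\infty$.

\begin{proposition}
\label{blocks}Write $p=p_{n}$ and $q=q_{n}$.

(1) $D_{n}^{-1}\|x\|_{p}\leq\|x\|_{Y_{n}}\leq\|x\|_{p}$ and $\|f\|_{q}
\leq\|f\|_{Y_{n}^{\ast}}\leq D_{n}\|f\|_{q}$. Every element of $W_{p}$ has norm
one in $Y_{n}^{\ast}$.

(2) Interval projections on $Y_{n}$ and on $Y_{n}^{\ast}$ have norm at most $2$.

(3) $\|\sum x_{k}\|_{Y_{n}}\leq3(\sum\|x_{k}\|_{Y_{n}}^{p})^{1/p}$ for
successive vectors $x_{1},\dots,x_{N}$.

(4) For every special sequence of length $n$, the vectors in
\emph{(\ref{witness})} satisfy $\|u\|_{Y_{n}}\geq\frac{1}{2}D_{n}\|v\|_{Y_{n}}$
and $\|h\|_{Y_{n}^{\ast}}\geq\frac{1}{2}D_{n}$.

(5) In both $Y_{n}$ and $Y_{n}^{\ast}$, the sequence $(e_{k})$ is normalized
and weakly null, and has no $K$-unconditional subsequence with $K<D_{n}/2$.
\end{proposition}

\begin{proof}
Part (1) follows by interpolating the identity map and the functionals in
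$W_{p}$. Part (2) follows from Lemma \ref{upper}, as $3^{\tau_{n}}\leq2$. For
(3), let $J_{1}<\dots<J_{N}$ be intervals. The map $(y_{k})\mapsto\sum
J_{k}y_{k}$ has norm $1$ from $\ell_{N}^{p}(\ell^{p})$ to $\ell^{p}$. By Lemma
\ref{upper}, it has norm at most $9$ from $\ell_{N}^{p}(Z_{p,n})$ to $Z_{p,n}$.
Its norm from $\ell_{N}^{p}(Y_{n})$ to $Y_{n}$ is therefore at most
$9^{\tau_{n}}\leq3$.

By Lemma \ref{alternating},
\[
\|v\|_{Y_{n}}\leq n^{(1-\tau_{n})/p}4^{\tau_{n}}\leq2n^{1/p}/D_{n}.
\]
Since $\|u\|_{Y_{n}}\geq\langle g,u\rangle=n^{1/p}$ and $\langle h,v\rangle
=n^{1/p}$, we obtain (4). As $e_{k}=f_{\{k\}}\in W_{p}$, part (1) shows that
$(e_{k})$ is normalized and weakly null in both spaces. Given an infinite set
of indices, choose a special sequence of length $n$ inside it. Then $u$ is
obtained from $v$, and $h$ from $g$, by changing signs of coordinates. Since
$\|g\|_{Y_{n}^{\ast}}=1$, (5) follows from (4).
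\end{proof}

Let
\[
X[(p_{n})]=\Bigl(\sum_{n=1}^{\infty}\oplus Y_{n}\Bigr)_{\ell^{2}}.
\]
This space is uniformly convex by Proposition \ref{clarkson} with $s=6$. Its
dual is the $\ell^{2}$-sum of the spaces $Y_{n}^{\ast}$. By Proposition
\ref{blocks}(5), neither of the two has uniform-(WU). In both spaces, let
$P_{n}$ denote the projection onto the $n$th summand.

Enumerate the unit vectors of all the summands in one sequence, keeping the
natural order within each summand. An interval projection for this enumeration
acts on each summand as an interval projection, and so has norm at most $2$.
The enumeration is therefore a basis of $X[(p_{n})]$, and likewise of its dual.
If $(z_{k})$ is a block basis of it, then $(P_{n}z_{k})_{k}$ is successive for
every $n$. By the Bessaga--Pe{\l}czy\'{n}ski selection principle, every
normalized weakly null sequence has a subsequence equivalent to a normalized
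block basis.

\begin{proposition}
\label{primal}Every normalized weakly null sequence in $X[(p_{n})]$ has a
subsequence equivalent to the unit vector basis of $\ell^{2}$ or of one of the
spaces $\ell^{p_{m}}$.
\end{proposition}

\begin{proof}
It suffices to consider a normalized block basis $(z_{k})$ for which
$\alpha_{n}=\lim_{k}\|P_{n}z_{k}\|$ exists for every $n$. If all $\alpha_{n}$
vanish, a subsequence is a small perturbation of a normalized sequence supported
on disjoint sets of summands. It is then equivalent to the basis of $\ell^{2}$.

Otherwise, let $m$ be least with $\alpha_{m}>0$, and put $p=p_{m}$. The vectors
$y_{k}=\sum_{n\geq m}P_{n}z_{k}$ satisfy $\|y_{k}\|\leq1$ and $\|y_{k}
-z_{k}\|\rightarrow0$. Passing to a subsequence, we may assume that $(y_{k})$
is equivalent to $(z_{k})$ and that $\|P_{m}y_{k}\|\geq\alpha_{m}/2$ for all
$k$. We have $p\leq p_{n}\leq2$ for $n\geq m$. Hence Proposition
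\ref{blocks}(3) and Minkowski's inequality give
\[
\Bigl\|\sum_{k}a_{k}y_{k}\Bigr\|\leq3\Bigl(\sum_{n\geq m}\Bigl(\sum_{k}
|a_{k}|^{p}\|P_{n}y_{k}\|^{p}\Bigr)^{2/p}\Bigr)^{1/2}\leq3\Bigl(\sum_{k}
|a_{k}|^{p}\Bigr)^{1/p}.
\]
In the other direction, Proposition \ref{blocks}(1) gives
\[
\Bigl\|\sum_{k}a_{k}y_{k}\Bigr\|\geq D_{m}^{-1}\Bigl\|\sum_{k}a_{k}P_{m}
y_{k}\Bigr\|_{p}\geq\frac{\alpha_{m}}{2D_{m}}\Bigl(\sum_{k}|a_{k}
|^{p}\Bigr)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_{n}=2$ for all $n$ and let $X=X[(p_{n})]$. We have seen that $X$ is
uniformly convex and has a basis. Part (1) is Proposition \ref{primal}, and (2)
follows from Proposition \ref{blocks}(5). Let $2<s<\infty$. As $\tau
_{n}\rightarrow0$, all but finitely many $Y_{n}$ satisfy $(C_{s})$. The
remaining ones are isomorphic to $\ell^{2}$. By Proposition \ref{clarkson}, $X$
has type $s'$ and cotype $s$.
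\end{proof}

We will see in the next section that the dual of this space fails (WU). To
obtain (WU) in the dual as well, we take $(p_{n})$ \emph{strictly} increasing
until the end of the present section. The conditional behavior of a sequence in
one summand of the dual is then absorbed by any later summand in which the
sequence does not tend to zero.

\begin{lemma}
\label{good}Let $(z_{k})$ be a normalized block basis in $X[(p_{n})]^{\ast}$
such that $\alpha_{n}=\lim_{k}\|P_{n}z_{k}\|$ exists for all $n$. There is
$K<\infty$ with the following property. For every $n$, every infinite subset of
$\mathbb{N}$ contains an infinite set $L$ such that
\begin{equation}
\Bigl\|P_{n}\sum_{k\in L}\varepsilon_{k}a_{k}z_{k}\Bigr\|\leq K\Bigl\|P_{n}
\sum_{k\in L}a_{k}z_{k}\Bigr\|+2^{-n}\Bigl\|\sum_{k\in L}a_{k}z_{k}
\Bigr\|\label{absorb}
\end{equation}
for all finitely supported $(a_{k})$ and all signs $(\varepsilon_{k})$.
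\end{lemma}

\begin{proof}
Let $A=\{n:\alpha_{n}>0\}$. If $A$ has a largest element $n_{0}$, put
$K=\max\{3,D_{n_{0}}\}$. Otherwise put $K=3$. By Proposition \ref{blocks}(1),
disjointly supported vectors in $Y_{n}^{\ast}$ are $D_{n}$-unconditional. This
settles the case $n=n_{0}$. If $n\notin A$, choose $L$ with $\sum_{k\in
L}\|P_{n}z_{k}\|\leq2^{-n-1}$. Then (\ref{absorb}) holds because $|a_{j}
|\leq2\|\sum a_{k}z_{k}\|$ for every $j$.

Suppose finally that $n,m\in A$ and $n<m$. Then $q_{m}<q_{n}$, so there is $N$
with
\[
8D_{n}D_{m}\alpha_{m}^{-1}N^{1/q_{n}-1/q_{m}}\leq2^{-n}.
\]
The sequence $(P_{n}z_{k})_{k}$ is weakly null and its norms tend to
$\alpha_{n}>0$. By Theorem \ref{BS}, we can choose $L$ so that any $N$ terms of
$(P_{n}z_{k})_{k\in L}$ are $3$-unconditional and $\|P_{m}z_{k}\|\geq\alpha
_{m}/2$ for $k\in L$. For $a=(a_{k})$ finitely supported in $L$, write
$Ra=\sum a_{k}z_{k}$. Proposition \ref{blocks}(1) yields
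\begin{equation}
\|P_{n}Ra\|\leq D_{n}\|a\|_{q_{n}}\quad\text{and}\quad\|Ra\|\geq\|P_{m}
Ra\|\geq\frac{\alpha_{m}}{2D_{m}}\|a\|_{q_{m}}.\label{two}
\end{equation}
Split $a=a'+a''$, where $a'$ is the restriction of $a$ to $N$ coordinates of
largest modulus. Then $\|a''\|_{\infty}\leq N^{-1/q_{m}}\|a\|_{q_{m}}$, whence
\[
\|a''\|_{q_{n}}\leq N^{1/q_{n}-1/q_{m}}\|a\|_{q_{m}}.
\]
Using (\ref{two}) and the choice of $N$, we conclude that
\begin{align*}
\|P_{n}R(\varepsilon a)\|&\leq3\|P_{n}Ra'\|+D_{n}\|a''\|_{q_{n}}\\
&\leq3\|P_{n}Ra\|+4D_{n}\|a''\|_{q_{n}}\\
&\leq3\|P_{n}Ra\|+2^{-n}\|Ra\|.\qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{both}If $(p_{n})$ is strictly increasing in $[3/2,2]$, then the
uniformly convex space $X[(p_{n})]$ and its dual both have (WU), and neither
has uniform-(WU).
\end{theorem}

\begin{proof}
Only (WU) for the dual remains to be proved. It suffices to find an
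unconditional subsequence of a sequence $(z_{k})$ as in Lemma \ref{good}. Note
that (\ref{absorb}) passes to subsets of $L$.

Start with $N_{0}=0$ and $L_{0}=\mathbb{N}$. At step $j\geq1$, pick $k_{j}\in
L_{j-1}$ and put $y_{j}=z_{k_{j}}$. Choose $N_{j}>N_{j-1}$ so that $P_{n}
y_{j}=0$ for $n>N_{j}$. Applying Lemma \ref{good} finitely many times, choose
an infinite set $L_{j}\subseteq L_{j-1}$ with $\min L_{j}>k_{j}$ that satisfies
(\ref{absorb}) for all $n\leq N_{j}$.

Consider finite sums $x=\sum a_{i}y_{i}$ and $x'=\sum\varepsilon_{i}a_{i}y_{i}$.
Fix $n$, let $j$ satisfy $N_{j-1}<n\leq N_{j}$, and put $t=\sum_{i>j}a_{i}
y_{i}$. Then $P_{n}y_{i}=0$ for $i<j$, while $k_{i}\in L_{j}$ for $i>j$. Both
$a_{j}y_{j}$ and $t$ are images of $x$ under interval projections. These commute
with $P_{n}$ and have norm at most $2$. Thus
\begin{align*}
\|P_{n}x'\|&\leq\|a_{j}P_{n}y_{j}\|+K\|P_{n}t\|+2^{-n}\|t\|\\
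&\leq(2+2K)\|P_{n}x\|+2^{1-n}\|x\|.
\end{align*}
Taking $\ell^{2}$-norms over $n$ gives $\|x'\|\leq(4+2K)\|x\|$.
\end{proof}

\section{Duals and twisted Hilbert spaces}

From now on $p_{n}=2$ for all $n$, so that $X$ is the space of Theorem
\ref{main}. In (\ref{witness}) we then have $u=\sqrt{n}\,g$ and $v=\sqrt{n}\,h$.
In $X$, the badly conditional sequences of the summands cannot be combined into
a single sequence with no unconditional subsequence. The next lemma describes a
situation in which they can, by placing one layer of each vector in each summand.

\begin{lemma}
\label{layers}Let $S_{n}:\ell^{2}\rightarrow V_{n}$ be bounded operators into
Banach spaces such that $\|S_{n}f\|=1$ for all $n$ and all $f\in W_{2}$. Suppose
that $\lambda_{n}\rightarrow\infty$ and that $\|S_{n}h\|\geq\lambda_{n}$
whenever $h$ is associated by \emph{(\ref{witness})} with a special sequence of
length $n$. Then $(\sum\oplus V_{n})_{\ell^{2}}$ fails (WU).
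\end{lemma}

\begin{proof}
Choose $b_{n}\geq0$ with $\sum b_{n}^{2}=1$ and $\sup_{n}b_{n}\lambda
_{n}=\infty$. Set $z_{k}=(b_{m}S_{m}e_{k})_{m=1}^{\infty}$. This sequence is
normalized. It is weakly null in each summand, and hence in the sum. Given an
infinite set $L$ and $n\in\mathbb{N}$, take a special sequence of length $n$ in
$L$. The associated $g$ and $h$ are supported in $L$ and differ only in signs.
On the other hand,
\[
\Bigl\|\sum_{k}g(k)z_{k}\Bigr\|=1\quad\text{and}\quad\Bigl\|\sum_{k}
h(k)z_{k}\Bigr\|\geq b_{n}\lambda_{n}.
\]
As $n$ is arbitrary, $(z_{k})_{k\in L}$ is not unconditional.
\end{proof}

By parts (1) and (4) of Proposition \ref{blocks}, the lemma applies to the
identity maps $\ell^{2}\rightarrow Y_{n}^{\ast}$, with $\lambda_{n}=D_{n}/2$.
This proves the following.

\begin{theorem}
The uniformly convex space $X$ has (WU), but $X^{\ast}$ does not.
\end{theorem}

A \emph{twisted Hilbert space} is a Banach space $T$ with a subspace $H$ such
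that $H$ and $T/H$ are isomorphic to Hilbert spaces. A well known source of
examples is the derived space, in the sense of Rochberg and Weiss \cite{RW}, of
the interpolation scale joining a space to its dual; see \cite{CFG}. We include
the facts about this construction that we use.

\begin{theorem}
There is a separable twisted Hilbert space that fails (WU). Consequently,
neither (WU) nor uniform-(WU) is a three-space property.
\end{theorem}

\begin{proof}
Fix $n$, and write $Z=Z_{2,n}$ and $\mathcal{F}=\mathcal{F}(Z,Z^{\ast})$. The
norms of $Z$ and $Z^{\ast}$ are invariant under complex conjugation. For
$F\in\mathcal{F}$, the bounded analytic function $\langle F(z),\overline
{F(1-\bar{z})}\rangle$ has modulus at most $\|F\|^{2}$ on the boundary of the
strip. Hence $\|F(1/2)\|_{2}\leq\|F\|$. So the norm of $[Z,Z^{\ast}]_{1/2}$ is
at least $\|\cdot\|_{2}$. Since it coincides with its dual norm, it equals
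$\|\cdot\|_{2}$.

Let $T_{n}$ be the space of pairs $(F'(1/2),F(1/2))$, $F\in\mathcal{F}$, with
the quotient norm. By the above, $(y,x)\mapsto x$ is a metric quotient map of
$T_{n}$ onto $\ell^{2}$. The function $\psi(z)=\tan(\frac{\pi}{2}(z-\frac{1}
{2}))$ maps the open strip conformally onto the unit disc. Multiplication by
$\psi$ is an isometry of $\mathcal{F}$ onto $\{F:F(1/2)=0\}$. As $\psi
'(1/2)=\pi/2$, it follows that $\|(y,0)\|_{T_{n}}=\frac{2}{\pi}\|y\|_{2}$. Thus
$T_{n}$ has a subspace isometric to $\ell^{2}$ with quotient isometric to
$\ell^{2}$. The same is then true of $T=(\sum\oplus T_{n})_{\ell^{2}}$.

Define $S_{n}x=(0,x)$. Using the constant function $F=x$, we see that
\[
\|x\|_{2}\leq\|S_{n}x\|\leq\max\{\|x\|_{Z},\|x\|_{Z^{\ast}}\}\leq\sqrt
{n}\,\|x\|_{2}.
\]
In particular, $S_{n}$ is bounded and $\|S_{n}f\|=1$ for $f\in W_{2}$. Let $v$
and $h$ be associated with a special sequence of length $n$. Suppose that
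$F(1/2)=h$ and $F'(1/2)=0$, and put
\[
\varphi(z)=n^{z-1}\langle F(z),v\rangle.
\]
We have $\|v\|_{Z^{\ast}}\leq\sqrt{n}\,\|v\|_{2}=n$, and $\|v\|_{Z}\leq4$ by
Lemma \ref{alternating}. Therefore $|\varphi|\leq4\|F\|$ on both boundary
lines, and so throughout the strip. Since $\langle h,v\rangle=\sqrt{n}$,
Cauchy's estimate gives
\[
\log n=\varphi'(1/2)\leq8\|F\|.
\]
Hence $\|S_{n}h\|\geq\frac{1}{8}\log n$, and $T$ fails (WU) by Lemma
\ref{layers}.
\end{proof}

\noindent\emph{Remark.} Theorems \ref{main} and \ref{both} cannot be merged by
requiring $\ell^{2}$-subsequences on both sides. Suppose that a reflexive space
and its dual both satisfy part (1) of Theorem \ref{main}. By Theorem \ref{KO},
both have uniform upper $\ell^{2}$-estimates on subsequences. Every normalized
weakly null sequence in the space has a subsequence with almost biorthogonal,
weakly null functionals of norm at most $2$. The upper estimate for these
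functionals gives a uniform lower $\ell^{2}$-estimate for the vectors, and so
the space has uniform-(WU).

\end{document}
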